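\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\I}{\mathrm{I}}

\title[Robust quasi-isometric embeddings from idempotents]{Non-Anosov robust quasi-isometric embeddings from idempotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
Tsouvalas proved that for every nonarchimedean local field $k$ and every $n\geq 3$, free groups of finite rank at least two have robust quasi-isometric embeddings into $\GL_n(k)$ that cannot be approximated by Anosov representations. We give a short proof, which consists of computing one matrix entry of a reduced word modulo the maximal ideal. By following the same entry over $\mathbb{C}$, we also obtain a single virtually free group with such embeddings into $\GL_n(\mathbb{R})$ and $\GL_n(\mathbb{C})$ for all $n\geq 3$.
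\end{abstract}

\maketitle

\section{Introduction}

Consider a finitely generated group $\Gamma$ and a local field $k$. A representation $\rho:\Gamma\to\GL_n(k)$ is a \emph{quasi-isometric embedding} when the ratio of the extreme singular values of $\rho(\gamma)$ grows exponentially with the word length of $\gamma$. It is a \emph{robust} one when this remains true for all representations close to $\rho$ in $\Hom(\Gamma,\GL_n(k))$.

The standard source of robust quasi-isometric embeddings is the class of Anosov representations of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}. In view of Sullivan's theorem on structurally stable Kleinian groups \cite{Sul}, Potrie \cite{Pot} and Kassel \cite{Kas} asked whether, apart from rigid examples, robustness forces the Anosov property in higher rank. Counterexamples for certain hyperbolic groups appear in \cite{DGKLM,Tso24}. For free groups and real Lie groups the question is posed in \cite[Prob. 1.1]{CLP}, where Carvajales, Lessa and Potrie construct quasi-isometric embeddings that are not limits of Anosov representations, but are not robust either.

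Over nonarchimedean fields the question for free groups was settled by Tsouvalas \cite[Thm. 1.1]{Tso26}. The purpose of this note is to give a short proof of his theorem. We write $\mathsf{F}_m$ for the free group on $a_1,\ldots,a_m$.

\begin{theorem}[Tsouvalas]\label{nonarch}
For every nonarchimedean local field $k$ and all $n\geq3$ and $m\geq2$, some representation $\rho:\mathsf{F}_m\to\SL_n(k)$ has an open neighborhood in $\Hom(\mathsf{F}_m,\GL_n(k))$ whose members are all quasi-isometric embeddings and all fail to be Anosov. Thus $\rho$ is a robust quasi-isometric embedding into $\GL_n(k)$ and is not a limit of Anosov representations.
\end{theorem}

The proof in \cite{Tso26} plays ping-pong in projective space with a non-proximal diagonal matrix and an Anosov free group. To control perturbations, it uses contraction estimates for proximal matrices and a quantitative diagonalization lemma, which rests on the continuity of roots of polynomials. We need none of these. Our generators are conjugates of one matrix $A$, chosen so that suitable multiples of $A$ and $A^{-1}$ reduce to complementary idempotents modulo the maximal ideal. This is an open condition, and it passes to powers for free. The $(2,1)$ entries of the idempotents then give the quasi-isometric estimate, and their ranks rule out every Anosov condition. The argument is the same for all $k$, $n$ and $m$.

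A similar computation proves the theorem of \cite{Tso26} on virtually free groups, in a stronger form. Here $\mathsf{S}_3$ is the symmetric group on three letters.

\begin{theorem}\label{arch}
Let $\Gamma$ be the virtually free group $(\mathbb{Z}\times\mathsf{S}_3)\ast(\mathbb{Z}\times\mathsf{S}_3)$. For every $n\geq3$, some representation $\psi:\Gamma\to\GL_n(\mathbb{R})$ has an open neighborhood in $\Hom(\Gamma,\GL_n(\mathbb{C}))$ whose members are all quasi-isometric embeddings, are not locally rigid, and are not Anosov.
\end{theorem}

This contains \cite[Thm. 1.2]{Tso26}, where the group depends on an even integer $d<n$ and complex $j$-Anosov representations are excluded for $j<d$. We do not treat the result of \cite{Tso26} on semigroups, nor the problem for free groups over $\mathbb{R}$.

Several ideas below come from earlier work. Ping-pong with a non-proximal element is the point of view of \cite{CLP}, and it is used over nonarchimedean fields by Douba--Kubrak--Tsouvalas \cite{DKT}. From \cite{Tso26} we take the observation that equalities between absolute values of eigenvalues are stable over such fields. In Theorem \ref{arch} we also follow that paper in using a finite group to force repeated eigenvalues, and in excluding odd and even $j$ with different elements. Detecting a reduced word by the leading term of a matrix entry is a classical way to prove linearity of free products, going back to Nisnevich \cite{Nis} and Shalen \cite{Sha}. Large transvections are used to build free products by Passman \cite{Pas} and Gon\c{c}alves--Passman \cite{GP}. For related criteria for undistorted free products, see \cite{DKT} and \cite[\S2]{Tso26b}. What we add is the choice of an open set, defined by two congruences, on which the leading term does not change. No result of these papers is used in the proofs.

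\subsection*{Organization of the paper}
Section \ref{prelim} fixes the definitions. Theorem \ref{nonarch} is proved in Section \ref{sec-nonarch}. Theorem \ref{arch} is proved, independently, in Section \ref{sec-arch}. Section \ref{sec-ex} writes out the smallest case of Theorem \ref{nonarch}.

\section{Preliminaries}\label{prelim}

Let $E_{ij}$ be the $n\times n$ matrix units and put $u(x):=\I_n+xE_{12}$, so that $u(x)u(y)=u(x+y)$. For any matrices $X,Y$ and scalars $x,y$,
\begin{equation}\label{corner}
(XE_{12}Y)_{21}=X_{21}Y_{21},\qquad \big(u(x)Xu(y)\big)_{21}=X_{21}.
\end{equation}

\subsection{Singular values}
Over $\mathbb{R}$ and $\mathbb{C}$, we write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\sigma_1\geq\cdots\geq\sigma_n$ for the usual singular values.

For nonarchimedean $k$, let $\mathfrak{o}=\{x:|x|\leq1\}$ and $\mathfrak{m}=\{x:|x|<1\}$, and put $\|X\|=\max_{i,j}|X_{ij}|$. We write $X\equiv Y$ when $X$ and $Y$ have entries in $\mathfrak{o}$ and agree modulo $\mathfrak{m}$. Congruences can be multiplied. For fixed $Y$ over $\mathfrak{o}$, the condition $X\equiv Y$ says that $\|X-Y\|<1$, so it is open. By the Smith normal form, each $g\in\GL_n(k)$ can be written as
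\[
g=\beta\,\mathrm{diag}(d_1,\ldots,d_n)\,\beta',\qquad \beta,\beta'\in\GL_n(\mathfrak{o}),\quad |d_1|\geq\cdots\geq|d_n|,
\]
and its singular values are $\sigma_j(g):=|d_j|$. Reducing this factorization modulo $\mathfrak{m}$ shows:
\begin{equation}\label{rank}
\text{if $g$ has entries in $\mathfrak{o}$ and rank $r\geq 1$ modulo $\mathfrak{m}$, then }\sigma_1(g)=\cdots=\sigma_r(g)=1.
\end{equation}

Over any local field, $\sigma_1(g)=\|g\|\geq|g_{21}|$ and $\sigma_j(g^{-1})=\sigma_{n+1-j}(g)^{-1}$.

\subsection{Quasi-isometric embeddings and Anosov representations}
Fix a word length $|\cdot|$ on $\Gamma$. We use the same definitions as \cite[\S2.1]{Tso26}; for the equivalence with the original definition of Anosov representations, see \cite{KLP,BPS}.

\begin{definition}
A representation $\rho:\Gamma\to\GL_n(k)$ is a \emph{quasi-isometric embedding} if, for some $c,\theta>0$ and all $\gamma\in\Gamma$,
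\[
\frac{\sigma_1(\rho(\gamma))}{\sigma_n(\rho(\gamma))}=\|\rho(\gamma)\|\cdot\|\rho(\gamma^{-1})\|\geq ce^{\theta|\gamma|}.
\]
It is \emph{$j$-Anosov} if a bound of this form holds for $\sigma_j(\rho(\gamma))/\sigma_{j+1}(\rho(\gamma))$, and \emph{Anosov} if it is $j$-Anosov for some $1\leq j\leq n-1$.
\end{definition}

\section{Proof of Theorem \ref{nonarch}}\label{sec-nonarch}

Fix $\pi\in k$ with $0<|\pi|<1$, and let $q:=|\pi|^{-1}$. Consider the complementary idempotents
\[
P:=E_{11}+E_{21},\qquad Q:=\I_n-P.
\]
Over any field they have ranks $1$ and $n-1$, and their $(2,1)$ entries are $1$ and $-1$. Define the open set
\[
\mathcal{U}:=\big\{g\in\GL_n(k):\ \pi^{n-1}g\equiv P,\ \ \pi g^{-1}\equiv Q\big\}.
\]
It contains $A:=\pi^{1-n}P+\pi Q\in\SL_n(k)$, because $A^{-1}=\pi^{n-1}P+\pi^{-1}Q$. Since $P^2=P$ and $Q^2=Q$, every $g\in\mathcal{U}$ satisfies
\begin{equation}\label{powers}
\pi^{(n-1)p}g^{p}\equiv P,\qquad \pi^{p}g^{-p}\equiv Q\qquad\text{for all }p\geq1.
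\end{equation}

Put $\tau_1:=0$ and $\tau_i:=\pi^{1-i}$ for $2\leq i\leq m$, so that $|\tau_i-\tau_j|>1$ for $i\neq j$. Let $\Omega$ be the set of representations $\rho':\mathsf{F}_m\to\GL_n(k)$ of the form
\[
\rho'(a_i)=u(\tau_i)\,g_i\,u(-\tau_i),\qquad g_1,\ldots,g_m\in\mathcal{U}.
\]
This set is open in $\Hom(\mathsf{F}_m,\GL_n(k))=\GL_n(k)^m$. It contains the representation $\rho:\mathsf{F}_m\to\SL_n(k)$ given by $g_1=\cdots=g_m=A$. The theorem follows from the next two claims.

\begin{claim}
Every $\rho'\in\Omega$ is a quasi-isometric embedding.
\end{claim}

\begin{proof}
Write $\gamma\neq1$ as $a_{i_1}^{p_1}\cdots a_{i_r}^{p_r}$, with $p_s\neq0$ and $i_s\neq i_{s+1}$. Then $\rho'(\gamma)=u(\tau_{i_1})Wu(-\tau_{i_r})$, where
\[
W=g_{i_1}^{p_1}\,u(x_1)\,g_{i_2}^{p_2}\cdots u(x_{r-1})\,g_{i_r}^{p_r},\qquad x_s:=\tau_{i_{s+1}}-\tau_{i_s}.
\]
As $|x_s|>1$, we have $x_s^{-1}u(x_s)\equiv E_{12}$. Multiplying these congruences with those in \eqref{powers} gives a scalar $z$ with $0<|z|\leq q^{-|\gamma|}$ and
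\[
zW\equiv R_1E_{12}R_2\cdots E_{12}R_r,\qquad R_s\in\{P,Q\}.
\]
By \eqref{corner}, the $(2,1)$ entry on the right is $\prod_s(R_s)_{21}=\pm1$. Hence $|zW_{21}|=1$ and, by \eqref{corner} again,
\[
\|\rho'(\gamma)\|\geq|\rho'(\gamma)_{21}|=|W_{21}|\geq q^{|\gamma|}.
\]
The same bound holds for $\gamma^{-1}$, so $\|\rho'(\gamma)\|\cdot\|\rho'(\gamma^{-1})\|\geq q^{2|\gamma|}$.
\end{proof}

\begin{claim}
No $\rho'\in\Omega$ is Anosov.
\end{claim}

\begin{proof}
Let $g:=\rho'(a_1)\in\mathcal{U}$ and $p\geq1$. By \eqref{powers}, the matrix $\pi^pg^{-p}$ has rank $n-1$ modulo $\mathfrak{m}$. So \eqref{rank} gives
\[
\sigma_1(g^{-p})=\cdots=\sigma_{n-1}(g^{-p}),\qquad\text{equivalently}\qquad\sigma_2(g^p)=\cdots=\sigma_n(g^p).
\]
Since $|a_1^{\pm p}|=p$ is unbounded, $\rho'$ is not $j$-Anosov for $j\leq n-2$, nor for $j\geq2$. As $n\geq3$, this covers every $j$.
\end{proof}

\section{Proof of Theorem \ref{arch}}\label{sec-arch}

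Over $\mathbb{C}$, the following estimate takes the place of multiplying congruences.

\begin{lemma}\label{product}
Let $0<c\leq1$. Suppose that the complex matrices $X_1,\ldots,X_r$ satisfy $|(X_s)_{21}|\geq c\|X_s\|$, and that $|x_1|,\ldots,|x_{r-1}|\geq6c^{-2}$. Then
\[
\big|\big(X_1u(x_1)X_2\cdots u(x_{r-1})X_r\big)_{21}\big|\geq\frac c2\prod_{s=1}^r2\|X_s\|.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{C}:=\{v\in\mathbb{C}^n:|v_2|\geq\frac c3\|v\|\}$. The vector $X_re_1$ lies in $\mathcal{C}$, and its second coordinate has modulus at least $c\|X_r\|$. For $v\in\mathcal{C}$ and $s<r$, put
\[
v':=X_su(x_s)v=x_sv_2X_se_1+X_sv,\qquad M:=|x_sv_2|\cdot\|X_s\|.
\]
Then $\|X_sv\|\leq\frac3c|v_2|\cdot\|X_s\|\leq\frac c2M$. Hence $|v_2'|\geq\frac c2M$ and $\|v'\|\leq\frac32M$. It follows that $v'\in\mathcal{C}$ and $|v_2'|\geq2\|X_s\|\cdot|v_2|$. Apply this successively for $s=r-1,\ldots,1$.
\end{proof}

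Let $H:=\mathbb{Z}\times\mathsf{S}_3$, let $t$ generate $\mathbb{Z}$, and measure length in $H$ with respect to $\mathsf{S}_3\cup\{t^{\pm1}\}$. We give $\Gamma=H\ast H$ the union of the generating sets of its factors.

For $i=1,2$ we define $\phi_i:H\to\GL_n(\mathbb{R})$ as follows. Split $\mathbb{R}^n=V_1\oplus\cdots\oplus V_\ell$ into subspaces of dimensions
\[
2,2,2,\ldots\quad\text{if }i=1,\qquad\qquad 1,2,2,\ldots\quad\text{if }i=2,
\]
ending with a line if parity requires it. Since $n\geq3$, there are at least two summands and at least one is a plane. Let $\mathsf{S}_3$ act trivially on each line, and on each plane as the symmetry group of an equilateral triangle. Let $t$ act on $V_b$ by a scalar $\lambda_b$, where $\lambda_1>\cdots>\lambda_\ell>0$, $\lambda_1>2$ and $\lambda_\ell<\frac12$.

\begin{lemma}\label{factor}
After conjugating $\phi_i$ in $\GL_n(\mathbb{R})$, there are $0<c\leq1$ and an open neighborhood $\Phi_i$ of $\phi_i$ in $\Hom(H,\GL_n(\mathbb{C}))$ such that, for every $\phi\in\Phi_i$:
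\begin{enumerate}
\item $\phi(t)$ is diagonalizable, with eigenvalues $\lambda_b(\phi)$ of multiplicity $\dim V_b$ and of strictly decreasing modulus, where $|\lambda_1(\phi)|>2$ and $|\lambda_\ell(\phi)|<\frac12$;
\item $|\phi(h)_{21}|\geq c\|\phi(h)\|$ for all $h\in H\smallsetminus\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi$ near $\phi_i$, let $P_b(\phi)$ be the spectral projection of $\phi(t)$ for the eigenvalues near $\lambda_b$. It is the Cauchy integral of the resolvent over a small circle around $\lambda_b$. So it depends continuously on $\phi$, has rank $\dim V_b$, and commutes with $\phi(H)$. If $V_b$ is a plane, then $\mathsf{S}_3$ acts on the image of $P_b(\phi)$ through a nonabelian group, since this is an open condition on $\phi$. A non-scalar $2\times2$ matrix has abelian centralizer, so $\phi(t)$ is scalar on that image. Thus
\[
\phi(t)=\sum_b\lambda_b(\phi)P_b(\phi)
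\]
with $\lambda_b(\phi)$ continuous in $\phi$, and (1) holds near $\phi_i$.

For $f\in\mathsf{S}_3$ and $p\in\mathbb{Z}$, let $X(\phi,f,p)$ be $\phi(ft^p)$ divided by $\lambda_1(\phi)^p$ if $p\geq0$, and by $\lambda_\ell(\phi)^p$ if $p<0$. It converges to $\phi(f)P_1(\phi)$ as $p\to+\infty$ and to $\phi(f)P_\ell(\phi)$ as $p\to-\infty$, uniformly for $\phi$ near $\phi_i$. So $X$ extends to a continuous function of $\phi$ and of $(f,p)$ in the countable compact space
\[
K:=\big(\mathsf{S}_3\times(\mathbb{Z}\cup\{\pm\infty\})\big)\smallsetminus\{(1,0)\}.
\]
None of the real matrices $X(\phi_i,f,p)$, $(f,p)\in K$, is scalar. Indeed, for $p=0$ the element $f\neq1$ is non-scalar on a plane $V_b$. For finite $p\neq0$ there are eigenvalues of different moduli. For $p=\pm\infty$ the matrix is singular and nonzero.

If $Y$ is a non-scalar real matrix, the rational function $g\mapsto(gYg^{-1})_{21}$ on $\GL_n(\mathbb{R})$ is not identically zero, as one sees in a basis beginning with $v,Yv$. Its zero set therefore has measure zero. Since $K$ is countable, we can conjugate $\phi_i$ so that $X(\phi_i,f,p)_{21}\neq0$ on all of $K$. Since $K$ is compact, $|X_{21}|/\|X\|$ is then bounded below by some $c>0$ on $\Phi_i\times K$, for a small neighborhood $\Phi_i$ of $\phi_i$. This is (2).
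\end{proof}

\begin{proof}[Proof of Theorem \ref{arch}]
Take $c$ as in Lemma \ref{factor}, valid for both $i=1,2$, and put $\tau:=6c^{-2}$. Consider the representations $\psi'$ of $H\ast H$ that equal some $\phi_1'\in\Phi_1$ on the first factor and $u(\tau)\phi_2'u(-\tau)$, with $\phi_2'\in\Phi_2$, on the second. They form an open set, which contains the real representation $\psi$ given by $\phi_i'=\phi_i$. Fix $\psi'$ in this set.

If $\phi\in\Phi_i$ and $h=ft^p$, then $\phi(f)$ has finite order and preserves the eigenspaces of $\phi(t)$. So $\phi(h)$ has an eigenvalue of modulus at least $2^{|p|}$, and $2\|\phi(h)\|\geq2^{|p|+1}\geq2^{|h|}$. Now let $\gamma=h_1\cdots h_r$ be a reduced word, with $h_s$ in the factor $i_s$. Up to unipotents $u(\cdot)$ at its two ends, $\psi'(\gamma)$ is a product as in Lemma \ref{product}, with $X_s=\phi'_{i_s}(h_s)$ and $x_s=\pm\tau$. By that lemma and \eqref{corner}, $\|\psi'(\gamma)\|\geq\frac c2\,2^{|\gamma|}$. The same holds for $\gamma^{-1}$, so $\psi'$ is a quasi-isometric embedding.

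Let $1\leq j\leq n-1$, and take $i=1$ if $j$ is odd and $i=2$ if $j$ is even. Let $t_i$ be the copy of $t$ in the $i$-th factor. By Lemma \ref{factor}(1), $\psi'(t_i)$ is conjugate to a diagonal matrix whose entries are ordered by decreasing modulus and agree in positions $j$ and $j+1$. A fixed conjugation changes singular values by bounded factors. Hence $\sigma_j/\sigma_{j+1}$ is bounded on the powers $\psi'(t_i^p)$, $p\geq1$, and $\psi'$ is not $j$-Anosov.

Finally, scale the eigenvalue $\lambda_1(\phi_1')$ by a real number near $1$, keeping fixed the other eigenvalues, the eigenspaces, $\phi_1'|_{\mathsf{S}_3}$ and $\phi_2'$. This deforms $\psi'$ through representations along which $|\lambda_1/\lambda_\ell|$ varies. So $\psi'$ is not locally rigid.
\end{proof}

\section{An example in dimension 3}\label{sec-ex}

The following may be compared with \cite[Ex. 6.1]{Tso26}.

\begin{example}
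Let $k$ be nonarchimedean and $0<|\pi|<1$. For $n=3$ and $m=2$, the representation of Section \ref{sec-nonarch} is
\[
\rho(a_1)=A=\begin{pmatrix}\pi^{-2}&0&0\\ \pi^{-2}-\pi&\pi&0\\0&0&\pi\end{pmatrix},\qquad
\rho(a_2)=u(\pi^{-1})\,A\,u(-\pi^{-1}).
\]
Every $\rho':\mathsf{F}_2\to\GL_3(k)$ with $\|\rho'(a_1)-\rho(a_1)\|<|\pi|$ and $\|\rho'(a_2)-\rho(a_2)\|<|\pi|^3$ is a quasi-isometric embedding and is not Anosov.
\end{example}

\begin{proof}
Since $\|u(\pm\pi^{-1})\|=|\pi|^{-1}$, the matrices $g_1,g_2$ associated with $\rho'$ satisfy $\|g_i-A\|<|\pi|=\|A^{-1}\|^{-1}$. So $g_i=Ah_i$ with $h_i\equiv\I_3$, and then also $h_i^{-1}\equiv\I_3$. Hence $g_i\in\mathcal{U}$ and $\rho'\in\Omega$.
\end{proof}

\end{document}
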